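\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Avoid}{\textsc{Avoid}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\FIXP}{\mathsf{FIXP}}
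\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\clip}{clip}

\title{The Exact Complexity of Proper Equilibrium in Polytope Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Anagnostides, Fragkia, Balcan, and Sandholm (2026) proved that normal-form proper equilibria of extensive-form games are no harder to compute than Nash equilibria, whereas the problem is $\NP$-hard in polytope games. They asked which polytopes are on the tractable side, what the exact complexity is in general, and whether the extended proper equilibria of Milgrom and Mollner are harder still. We answer all three questions.

The cost of properness is captured by a single problem, \emph{hyperplane avoidance}: find the best vertex that is not on a given hyperplane. For every family of polytopes closed under adding an outside option, computing a proper equilibrium is in $\FP$ for zero-sum games, in $\PLS$ for potential games, in $\PPAD$ for polymatrix games, and in $\FIXP_a$ for general games \emph{if and only if} hyperplane avoidance is in the respective class. Extensive-form games are a special case, and so are games on flow, bipartite matching, and matroid polytopes. Our main ingredient is that a proper best response needs only a greedy affine basis of the vertices, and not their full ranking.

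For polytopes given by linear inequalities, the problem is $\FP^{\NP}$-complete in zero-sum and potential games, $\PPAD^{\NP}$-complete in two-player games, and complete for $\FIXP_a$ with $\NP$ gates with three or more players. The zero-sum, polymatrix, and general results also hold for extended proper equilibria.
\end{abstract}

\section{Introduction}

Myerson's proper equilibrium~\cite{Myerson} refines the Nash equilibrium by asking that a more costly mistake be far less likely than a less costly one. In normal-form games this robustness is computationally free: the problem is $\PPAD$-complete with two players and $\FIXP_a$-complete with more~\cite{Sorensen,HL}. The standard tool is the perturbation of Kohlberg and Mertens~\cite{KM}, which ranks all pure strategies by utility. That tool breaks down when the pure strategies are the exponentially many vertices of a polytope, as they are in sequential games, routing games, and assignment problems.

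Zhang, Anagnostides, Fragkia, Balcan, and Sandholm~\cite{Zhang} overcame this obstacle for extensive-form games. Their main theorem places normal-form proper equilibria of such games in $\FIXP_a$, and in $\PPAD$, $\PLS$, and $\CLS$ for polymatrix, potential, and polymatrix potential games respectively. The proof relies on the tree structure of the sequence form. Some structure is needed, since they also show $\NP$-hardness for general polytope games. Three questions were left open in their paper.
\begin{enumerate}
\item Which property of a polytope is necessary and sufficient for efficient proper best responses?
\item What is the exact complexity of proper equilibria in polytope games?
\item Are extended proper equilibria~\cite{MM} harder to compute than proper equilibria?
\end{enumerate}

\subsection{Our results}

We extend the main theorem of~\cite{Zhang} to its exact range of validity, and determine the complexity for general polytopes. The central object is the following problem about one polytope $X$.
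\begin{quote}
\Avoid: given a vector $u$, an affine function $h$, and a threshold $\theta$, is there a vertex $s$ of $X$ with $h(s)\ne0$ and $\ip{u,s}\ge\theta$?
\end{quote}

\paragraph{A necessary and sufficient condition}
Our main result says that \Avoid{} is the only thing separating proper equilibria from Nash equilibria.

\begin{theorem}[Main result, informal; formal version in Theorem~\ref{th:main}]
For every family of polytopes, computing a proper equilibrium lies in the usual class for Nash equilibria, with an oracle for \Avoid. If the family allows outside options, the oracle can be removed if and only if \Avoid{} itself lies in that class.
\end{theorem}

\Avoid{} is in $\PP$ for the sequence form, so this contains all four parts of the theorem of~\cite{Zhang}. It also covers unit-capacity flows, bipartite perfect matchings, and matroid bases (Proposition~\ref{prop:easy}). For zero-sum, polymatrix, and general games we compute \emph{extended} proper equilibria. In particular, these are $\FIXP_a$-complete in multi-player normal-form and extensive-form games.

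\paragraph{Completeness for general polytopes}
For polytopes given by inequalities, \Avoid{} is in $\NP$. We show that a game can make adaptive $\NP$ queries inside a fixed-point computation.

\begin{theorem}[Informal; formal version in Theorem~\ref{th:explicit}]
For polytopes given by linear inequalities, computing a proper equilibrium is complete for the classes in the last column of Table~\ref{tab}.
\end{theorem}

The $\FP^{\NP}$-hardness also yields hardness for $\NP$ \emph{search} problems, which was left open in~\cite{Zhang}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Games & Any family with $\Avoid\in\PP$ & Polytopes given by inequalities\\
\midrule
Zero-sum (two-player or polymatrix) & in $\FP$ & $\FP^{\NP}$-complete\\
Potential & in $\PLS$ & $\FP^{\NP}$-complete\\
Two-player or polymatrix & in $\PPAD$ & $\PPAD^{\NP}$-complete\\
Three or more players & in $\FIXP_a$ & $\FIXP_a^{\NP}$-complete\\
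\bottomrule
\end{tabular}
\caption{The complexity of proper equilibria. Oracle classes are defined in Section~\ref{sec:comp}.}
\label{tab}
\end{table}

\paragraph{Special cases: the simplex and the hypercube}
Our construction is short. Let $b_1$ be a best vertex, and let $b_{j+1}$ be a best vertex outside the affine hull of $b_1,\dots,b_j$. In dimension $d$ this stops after $r\le d+1$ steps. We show that
\[
b_1+\eps(b_2-b_1)+\dots+\eps^{r-1}(b_r-b_1)
\]
is a proper best response as $\eps\to0$. On a simplex all vertices are affinely independent, and this is the Kohlberg--Mertens response up to normalization. On the hypercube with $0>u_1>\dots>u_d$, the vertices chosen are $0,e_1,\dots,e_d$. We then obtain $(\eps,\dots,\eps^d)$, which is the response found in~\cite{Zhang}. In general, a skipped vertex is an affine combination of chosen vertices that are at least as good. It can therefore borrow its probability from them without moving the mean.

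Two further steps lead to equilibria. First, an \Avoid{} algorithm is a discrete procedure for rational inputs. A $\FIXP$ circuit must be continuous and, in our setting, accurate to doubly exponential precision. We bridge this gap with the Frank--Tardos algorithm and $d+1$ tiny shifts of the utility vector. Second, for polymatrix games we recover an exact limit point by Diophantine rounding.

\subsection{Related work}

The closest work is~\cite{Zhang}. We take two ideas from it: moving probability along affine dependencies, and letting an opponent compare a knapsack slack with the probability of an outside option. Hou, Cao, and Dang~\cite{HCD} independently characterized proper equilibria in sequence form. Miltersen and S{\o}rensen~\cite{MS} treated zero-sum extensive-form games. The symbolic local search that we use for potential games follows Anagnostides et al.~\cite{Potential}. Choosing $\eps$ small enough to freeze all determinant signs follows Farina and Gatti~\cite{FG}, and the use of quantifier elimination follows Etessami et al.~\cite{EHMS}.

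\Avoid{} is known from the computation of the nucleolus. K\"onemann and Toth~\cite{KT} studied it as linear subspace avoidance, and Ebert and Ellerbrock~\cite{EE} as non-zero-constrained optimization. We are not aware of an earlier link to proper equilibria. The optimality of greedy bases is classical matroid theory~\cite{Edmonds}. Fournier and Koiran~\cite{FK} discuss the use of the Frank--Tardos algorithm~\cite{FT} on real inputs. Our shifts are inspired by the sampling technique of~\cite{DGP} and by generic witness arguments in algebraic complexity~\cite{Koiran}. The arithmetic gadgets in our games are standard~\cite{DGP,EY}.

\section{Preliminaries}

\subsection{Polytope games and proper equilibria}

In a \emph{polytope game}, player $i\in[n]$ chooses a point of a polytope $X_i$, whose vertices are her pure strategies. Her utility $U_i$ is affine in each player's strategy separately. We write $X=\prod_iX_i\subset\R^d$, $G_i(x)=\nabla_{x_i}U_i(x)$, and $G=(G_1,\dots,G_n)$. The game is \emph{polymatrix} if each $U_i$ is affine in $x_{-i}$, and \emph{zero-sum} if $\sum_iU_i=0$ on $X$. It is a \emph{potential game} if it comes with a multilinear $\Phi$ that changes as $U_i$ does when player $i$ deviates.

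\begin{definition}
A point $x$ of a polytope is an \emph{$\eta$-proper best response} to a vector $u$ if it is the mean of a full-support distribution $\lambda$ on the vertices such that $\ip{u,s'}<\ip{u,s}$ implies $\lambda(s')\le\eta\lambda(s)$. A profile $x$ is an \emph{$\eta$-proper equilibrium} if each $x_i$ is an $\eta$-proper best response to $G_i(x)$. A \emph{proper equilibrium} is a limit point of these as $\eta\to0$.
\end{definition}

Proper equilibria are Nash equilibria. For fixed $u$ and $\eta$, the $\eta$-proper best responses form a convex set.

The \emph{loss} of a vertex $s_i$ against $u_i$ is $\ell_i(s_i)=\max_{y\in X_i}\ip{u_i,y-s_i}$. Extended properness compares losses across players.

\begin{definition}[\cite{MM}]
A profile $x$ is \emph{$\eta$-extended proper} if its components are the means of full-support distributions $\lambda_i$ such that, with losses measured against $G(x)$,
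\begin{equation}\label{eq:ext}
\ell_i(s_i)>\ell_j(s_j)\ \Longrightarrow\ \lambda_i(s_i)\le\eta\lambda_j(s_j)\qquad\text{for all } i,j,s_i,s_j.
\end{equation}
An \emph{extended proper equilibrium} is a limit point of these as $\eta\to0$.
\end{definition}

Milgrom and Mollner allow each player's losses to be rescaled by a positive constant. We fix these constants at $1$, which only strengthens our upper bounds. With any constants, taking $i=j$ shows that extended proper equilibria are proper, so our lower bounds apply to them too.

\begin{lemma}\label{lem:marginal}
Let $\prod_iX_i$ have $N$ vertices, and let $\lambda$ witness that $x$ is an $\eta$-proper best response to $u=(u_i)_i$ on this product. Then the marginals of $\lambda$ satisfy~\eqref{eq:ext} with $N\eta$ in place of $\eta$. In particular, each $x_i$ is an $N\eta$-proper best response to $u_i$.
\end{lemma}
\begin{proof}
Suppose $\ell_i(s_i)>\ell_j(s_j)$. Complete $s_j$ to a vertex $s^\circ$ of the product using components of loss zero. Every vertex with $i$th component $s_i$ is worse than $s^\circ$. Hence $\lambda_i(s_i)\le N\eta\lambda(s^\circ)\le N\eta\lambda_j(s_j)$.
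\end{proof}

\subsection{Representation and computational considerations}\label{sec:comp}

\paragraph{Polytopes}
A \emph{family} $\cP$ is a set of nonempty rational polytopes, encoded as strings, whose ambient dimension and vertex bit sizes are polynomial in the length of the encoding. We write $\Avoid(\cP)$ for \Avoid{} with $X\in\cP$ as part of the input. A polytope is \emph{explicit} if it is given by linear inequalities.

Adding an \emph{outside option} to $X$ gives the pyramid $X^+=\conv((X\times\{0\})\cup\{(0,1)\})$. An affine function on the base $X$ extends to $X^+$ with any prescribed value at the apex. We call $\cP$ \emph{closed} if it contains the triangle and $X\mapsto X^+$ is a polynomial-time map from $\cP$ to itself. Closing a family does not change the complexity of \Avoid, since the added vertices can be inspected one by one.

\paragraph{Games}
As in~\cite{Zhang}, utilities and potentials are given by multilinear circuits. These can be evaluated in polynomial time. They compute polynomials of degree at most $n$ whose coefficients have magnitude, and a common denominator, at most $2^{\poly}$. Here and below, $\poly$ denotes a fixed, explicitly computable polynomial in the input size. It never depends on the auxiliary parameters $\eps,\sigma,\tau$.

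A point is \emph{$\delta$-near} if it is within distance $\delta$ of an exact equilibrium. Distances are in $\ell_\infty$. Following~\cite{Zhang}, we do not require the solutions of a search problem to be efficiently verifiable.

\paragraph{Complexity classes}
Reductions make one query and use no oracle. For a language $L$, the classes $\PPAD^L$ and $\PLS^L$ consist of the total search problems that reduce to \textsc{End-of-Line} and \textsc{LocalOpt} for Boolean circuits with $L$-gates. The superscript $\NP$ means $L=\textsc{Sat}$.

We use the following standard fact, where \textsc{Brouwer}$^L$ is the problem of finding $x$ with $\|F(x)-x\|\le\gamma$. The input consists of $\gamma$ and $\Lambda$ in binary and a $\Lambda$-Lipschitz map $F:[0,1]^k\to[0,1]^k$ that can be evaluated to any precision in polynomial time with oracle $L$.
\begin{quote}
\textsc{Brouwer}$^L$ is $\PPAD^L$-complete.
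\end{quote}
The usual reductions~\cite{Papadimitriou,DGP,EY} apply unchanged, because they use the given circuits only as black boxes.

Arithmetic circuits have gates $+,-,\times,\max,\min$ and rational constants. Their outputs are passed through $\clip(t)=\min(1,\max(0,t))$. A circuit is \emph{piecewise linear} if it multiplies only by constants. Boolean circuits are simulated with $\min$, $\max$, and $1-t$. We know of no established oracle version of $\FIXP_a$, and use the following one.

\begin{definition}
An \emph{$L$-gate} in an arithmetic circuit outputs $L(z)$ if its input $z$ is Boolean, and an arbitrary number in $[0,1]$ otherwise. A point $x\in[0,1]^k$ is a \emph{fixed point} if the circuit maps $x$ to itself for some such choice of gate outputs. The class $\FIXP_a^L$ consists of the total search problems that reduce to finding a point within $\delta$ of a fixed point of such a circuit.
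\end{definition}

Fixed points exist, because $L$ has a continuous extension. We will also use that a circuit can invert a number $m\ge1$. It suffices to add a coordinate $y\in[0,1]$ updated by
\begin{equation}\label{eq:inv}
y\mapsto\clip(y+1-my),
\end{equation}
whose only fixed point is $1/m$.

We say that $L$ lies in a class of search problems if the problem of outputting the bit $L(z)$ does. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:oracle}
\begin{enumerate}
\item Finding an exact fixed point of a piecewise linear circuit with $L$-gates is $\PPAD^L$-hard.
\item If $\mathcal C\in\{\FP,\PLS,\PPAD,\FIXP_a\}$ and $L\in\mathcal C$, then $\mathcal C^L=\mathcal C$.
\end{enumerate}
\end{lemma}

\paragraph{Three tools}
We use the following facts.
\begin{description}
\item[(T1)] Let $p\ne0$ be an integer polynomial with lowest-order term $c\eps^k$, whose coefficients have absolute values summing to at most $H$. If $0<\eps\le1/(2H)$, then $|p(\eps)/(c\eps^k)-1|\le H\eps\le1/2$. This is immediate.
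\item[(T2)] Given $z\in\mathbb Q^d$ and an integer $T\ge1$, put $\nu=1/(3T)$ and $Q=2^{d^2}\nu^{-d}$. One can find in polynomial time $p\in\Z^d$ and an integer $1\le q\le Q$ with $\|qz-p\|\le\nu$~\cite{LLL}.
\item[(T3)] Consider a first-order formula over $\R$ with $O(1)$ quantifier blocks and $k$ variables, whose integer polynomials have degree at most $\Delta\ge2$ and coefficient bit size at most $\beta$. It is equivalent to a quantifier-free formula whose polynomials have degree $\Delta^{k^{O(1)}}$ and bit size $\beta\Delta^{k^{O(1)}}$. These bounds do not depend on the number of polynomials~\cite[Theorem~14.16]{BPR}.
\end{description}

\section{Hardness of proper equilibria in polytope games}

All our reductions let an opponent observe the sign of an affine function of a proper best response.

\begin{lemma}\label{lem:sign}
For every affine function $f$ on a polytope there is $\eta_0>0$ with the following property. If some vertex with $f>0$ is strictly better under $u$ than every vertex with $f<0$, then $f(x)>0$ for every $\eta$-proper best response $x$ to $u$ with $\eta<\eta_0$.
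\end{lemma}
\begin{proof}
Let $s$ be that vertex and $N$ the number of vertices. Then $f(x)\ge\lambda(s)\,(f(s)-\eta N\max|f|)$, and there are only finitely many possible positive values $f(s)$.
\end{proof}

\subsection{Hyperplane avoidance is necessary}

\begin{theorem}\label{th:necessary}
$\Avoid(\cP)$ reduces to finding a $1/3$-near proper equilibrium of a two-player game in which Player~1 has strategy set $X^+$ with $X\in\cP$, and Player~2 has three pure strategies. The game may be taken to be zero-sum, or to have identical interests.
\end{theorem}
\begin{proof}
Let $(X,u,h,\theta)$ be an instance. Lower $\theta$ by a small amount to $\theta'$, and put $u'=u+(\gamma,\dots,\gamma^d)$ for a still smaller $\gamma$. As the vertices have polynomial bit size, polynomially many bits suffice to ensure two properties:
\begin{itemize}
\item a vertex satisfies $\ip{u',s}>\theta'$ if and only if $\ip{u,s}\ge\theta$;
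\item the values $\ip{u',s}$ and $\theta'$ are pairwise more than some known $\Delta\ge2^{-\poly}$ apart.
\end{itemize}
Let $V$ be the affine function on $X^+$ that equals $\ip{u',\cdot}$ on the base and $\theta'$ at the apex. Let $f_1,f_2$ equal $h,-h$ on the base and $-1$ at the apex.

Player~2 chooses a distribution $(y_0,y_1,y_2)$. Set
\[
U_1=V(x)\pm\kappa\,(y_1f_1(x)+y_2f_2(x)),\qquad U_2=\pm U_1,
\]
with the same sign in both places. Choose $\kappa>0$ so that $\kappa|f_j|\le\Delta/2$. Then Player~1 always ranks the vertices by $V$, and Player~2 maximizes $y_1f_1(x)+y_2f_2(x)$.

In a yes-instance, the best base vertex with $h\ne0$ beats the apex and all other base vertices with $h\ne0$. By Lemma~\ref{lem:sign}, one of $f_1(x),f_2(x)$ is positive in every $\eta$-proper equilibrium with $\eta$ small. So $y_0=0$ in the limit. In a no-instance, the apex beats every base vertex with $h\ne0$. Lemma~\ref{lem:sign} applied to $-f_1$ and $-f_2$ shows that both values are negative, so $y_0=1$ in the limit.
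\end{proof}

\subsection{Explicit polytopes}

\begin{theorem}\label{th:hard}
For explicit polytopes, computing a proper equilibrium is
\begin{enumerate}
\item $\FP^{\NP}$-hard for two-player zero-sum games and for two-player identical-interest games, even if a $1/3$-near point suffices;
\item $\PPAD^{\NP}$-hard for two-player games;
\item $\FIXP_a^{\NP}$-hard for three-player games, where a $\delta$-near point is sought.
\end{enumerate}
\end{theorem}

We first build a polytope that answers an $\NP$ query whose input is supplied by another player.

\begin{lemma}[Query gadget]\label{lem:query}
Given a nondeterministic circuit accepting $A\subseteq\{0,1\}^m$, one can construct in polynomial time an explicit polytope $Y$, an affine function $f$ on $Y$, and a bi-affine function $V$ on $Y\times[0,1]^m$ such that, for Boolean $z$:
\begin{itemize}
\item if $z\in A$, some vertex with $f>0$ beats every vertex with $f<0$ by at least $1/2$ under $V(\cdot,z)$;
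\item if $z\notin A$, some vertex with $f<0$ beats every vertex with $f>0$ by at least $1/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the circuit with NAND gates. A gate with inputs $\xi_a,\xi_b$ and output $\xi_c$ is expressed by the $0/1$ equation $\xi_a+\xi_b+2\xi_c+\xi'=3$, where $\xi'$ is a fresh variable. Add an equation setting the output to $1$, and combine all equations as digits in base $6$. This gives nonnegative integers $w_1,\dots,w_k,W$ such that $z\in A$ if and only if some $\xi\in\{0,1\}^k$ extending $z$ has $\ip{w,\xi}=W$.

Let $K=\{\xi\in[0,1]^k:\ip{w,\xi}\le W+1/2\}$ and $Y=K^+$. The polytope $Y$ is explicit, because the pyramid over a polytope $\{M\xi\le b\}$ is $\{0\le t\le1,\ M\xi\le(1-t)b\}$. On the base, set
\[
f=W+\tfrac12-\ip{w,\xi},\qquad V=\ip{w,\xi}-W-\sum_{j\le m}(\xi_j+z_j-2\xi_jz_j).
\]
At the apex, set $f=-1$ and $V=-1/2$.

The apex is the only vertex with $f<0$. The vertices with $f>0$ are exactly the $0/1$ points with $\ip{w,\xi}\le W$. At these points $V$ is a nonpositive integer, and it is zero exactly when $\xi$ witnesses $z\in A$.
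\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}, part 1]
Fix a polynomial-time machine with a \textsc{Sat} oracle and an input on which it makes $m$ queries, whatever the answers. It suffices to recover the true answers. Let $A_j\subseteq\{0,1\}^{j-1}$ be the set of earlier answers that lead to a satisfiable $j$th query. Let $(Y_j,f_j,V_j)$ be the gadget for $A_j$, with $Y_j=\{M_jx_j\le b_j\}$.

Player~2 chooses $z\in[0,1]^m$. Player~1 chooses a point of the \emph{join}
\[
\Big\{(x_j,\mu_j)_{j\le m}:\ \mu\ge0,\ \textstyle\sum_j\mu_j=1,\ M_jx_j\le\mu_jb_j\Big\}.
\]
Its vertex set is the disjoint union of the vertex sets of the $Y_j$, and affine functions can be prescribed on each $Y_j$ independently. Choose $R\ge1$ with $|V_j|\le R$, and $\kappa>0$ with $\kappa|f_j|\le1/10$, for all $j$. On $Y_j$, set
\[
U_1=-3Rj+V_j(\cdot,z_{<j})\pm\kappa z_jf_j,\qquad U_2=\pm U_1.
\]
For every $z$, each vertex of $Y_j$ is better for Player~1 than each vertex of a later piece. The coefficient of $z_j$ in $U_2$ is an affine function $h_j$ on the join. It vanishes on the earlier pieces and equals $\kappa f_j$ on $Y_j$.

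Let $z^*$ be Player~2's strategy in a proper equilibrium, and assume inductively that $z^*_{<j}$ lists the true answers. Far enough along the approximating sequence, $V_j(\cdot,z_{<j})$ is within $1/10$ of $V_j(\cdot,z^*_{<j})$. So the gap of $1/2$ in Lemma~\ref{lem:query} remains positive in $U_1$.

If the $j$th answer is yes, a vertex of $Y_j$ with $h_j>0$ therefore beats every vertex with $h_j<0$, both in $Y_j$ and in later pieces. Lemma~\ref{lem:sign} gives $h_j(x)>0$ along the sequence, and Lemma~\ref{lem:marginal} gives $z_j^*=1$. If the answer is no, the same argument for $-h_j$ gives $z_j^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}, parts 2 and 3]
We encode the fixed points of an arithmetic circuit with \textsc{Sat}-gates. For part 2 the circuit is piecewise linear, which suffices by Lemma~\ref{lem:oracle}. Each player's strategy set is the product of the factors introduced below, and each utility is the sum of the terms introduced below.

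\emph{Instructions.} A \emph{variable} $z$ ranges over an interval $I$ and belongs to Player~2 or Player~3. The instruction $z\gets e/s$ gives Player~1 a factor $a\in[-1,1]$. It adds $a(e-sz)$ to $U_1$, and $az$ to the utility of the owner of $z$.

Consider a Nash equilibrium in which $s>0$. If $sz<e$, then $a=1$ and so $z=\max I$. If $sz>e$, then $a=-1$ and so $z=\min I$. In all cases, $z$ is the point of $I$ nearest to $e/s$. We omit the divisor when it is $1$.

\emph{Scaling.} Write $\max$ and $\min$ using $+$, $-$, and $t\mapsto\max(t,0)$. Let $M$ bound the absolute value of every gate, for all inputs and \textsc{Sat}-gate outputs in $[0,1]$, and let $s=1/M$.

In the piecewise linear case, $M=2^{\poly}$ suffices. Then $s$ is a constant and all variables belong to Player~2. In the general case, $M=2^{2^{m}}$ suffices for some $m=\poly$. Player~3 then holds a copy $z^\circ\gets z$ of each variable of Player~2, and the second factor of every product, as well as every divisor, is taken from these copies. This keeps the utilities multilinear. The variable $s$ is obtained from $1/2$ by $m$ squarings.

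\emph{Ordinary gates.} A gate of value $v$ is represented by a variable $\tilde v\in[-1,1]$ with intended value $sv$. Linear gates are linear instructions, and a constant $c$ becomes $cs$. The gate $\max(t,0)$ is a copy into the interval $[0,1]$. A product is $\tilde v\gets\tilde v_1\tilde v_2/s$. The $j$th input is a variable $x_j\in[0,1]$, with instructions $\tilde x_j\gets sx_j$ and $x_j\gets\tilde o_j/s$, where $o_j$ is the $j$th output.

\emph{Oracle gates.} For a \textsc{Sat}-gate with inputs $v_j$, introduce variables $z_j\in[0,1]$ with $z_j\gets\tilde v_j/s$, and take the gadget $(Y,f,V)$ of Lemma~\ref{lem:query}. Player~1 receives the factor $\xi\in Y$ and the term $V(\xi,z)$. Player~2 receives the factor $y\in[0,1]$ and the term $yf(\xi)$. The output of the gate is represented by $\tilde y\gets sy$.

\emph{Correctness.} A proper equilibrium is a Nash equilibrium. By induction along the circuit, each $\tilde v$ is $s$ times the value of its gate, when the inputs are $x$ and the \textsc{Sat}-gates output the numbers $y$. Moreover, $x$ equals the clipped output.

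Suppose the input $z$ of a \textsc{Sat}-gate is Boolean in this equilibrium. Then the gap of Lemma~\ref{lem:query} stays positive far enough along the approximating sequence. By Lemmas~\ref{lem:marginal} and~\ref{lem:sign}, $f(\xi)$ has the sign of the answer there, so $y$ converges to the answer. Hence $x$ is a fixed point. A $\delta$-near equilibrium gives a point within $\delta$ of a fixed point.
\end{proof}

\section{Efficient best responses from greedy bases}

In this section $X\subset\R^d$ is a single polytope with $N$ vertices. A \emph{basis} is an ordered list $B=(b_1,\dots,b_r)$ of affinely independent vertices that affinely span $X$. For $0<\eps\le1/3$, put
\[
g_B(\eps)=\sum_{j=1}^rp_jb_j,\qquad p_j=\eps^{j-1}\ \ (j\ge2),\qquad p_1=1-\sum_{j\ge2}p_j .
\]
The weights are strictly decreasing, and $\eps^{j-1}/2\le p_j\le\eps^{j-1}$ for all $j$. The polytope $X^\eps=\conv\{g_B(\eps):B\text{ a basis}\}\subseteq X$ is our replacement for the permutahedron.

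\begin{definition}
A basis is \emph{$u$-greedy} if $\ip{u,b_1}\ge\dots\ge\ip{u,b_r}$ and every vertex $s$ lies in $\aff(b_1,\dots,b_{\rho(s)})$, where $\rho(s)=|\{j:\ip{u,b_j}\ge\ip{u,s}\}|$.
\end{definition}

This property depends only on how $u$ orders the vertices. Repeatedly taking a best vertex outside the current affine hull produces a greedy basis. Indeed, if $s$ were outside $\aff(b_1,\dots,b_{\rho(s)})$, the next vertex chosen would be at least as good as $s$.

\begin{lemma}\label{lem:optimal}
A basis $B$ maximizes $\ip{u,g_B(\eps)}$ if and only if it is $u$-greedy.
\end{lemma}
\begin{proof}
Let $B$ be greedy and $B'$ any basis. If the utilities along $B'$ are not nonincreasing, sorting strictly increases the objective. So assume they are. The $j$ independent points $b'_1,\dots,b'_j$ lie in $\aff(b_1,\dots,b_{\rho(b'_j)})$. Hence $\rho(b'_j)\ge j$, that is, $\ip{u,b_j}\ge\ip{u,b'_j}$.

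Thus $B$ is optimal, and $B'$ is optimal only if equality holds for all $j$. In that case, for every vertex $s$, the points $b'_1,\dots,b'_{\rho(s)}$ are independent and lie in $\aff(b_1,\dots,b_{\rho(s)})$. They therefore span this space, and $B'$ is greedy.
\end{proof}

The next theorem is the source of all our upper bounds.

\begin{theorem}\label{th:greedy}
Let $C\ge1$ bound the absolute values of the affine coordinates of every vertex in every basis. Suppose $\gamma:=\eps^{1/(N+1)}\le1/(2NC)$. Then for every $u$ and every $u$-greedy basis $B$, the point $g_B(\eps)$ is a $3\gamma$-proper best response to $u$.
\end{theorem}
\begin{proof}
Write each vertex as $s=\sum_{j\le\rho(s)}c_j(s)b_j$ with $\sum_jc_j(s)=1$. Let $k(s)\in[N]$ be one plus the number of vertices strictly better than $s$. Define
\[
m(s)=\gamma^{k(s)}\eps^{\rho(s)-1},\qquad
\lambda=\sum_jp_j\mathbf 1_{b_j}+\sum_sm(s)\Big(\mathbf 1_s-\sum_{j\le\rho(s)}c_j(s)\mathbf 1_{b_j}\Big).
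\]
Each bracket has total mass zero and mean zero. So $\lambda$ has total mass one and mean $g_B(\eps)$.

Only vertices with $\rho(s)\ge j$ draw on $b_j$. The total amount they draw has absolute value at most $NC\gamma\eps^{j-1}\le\eps^{j-1}/2$. Consequently,
\[
\lambda(s)=m(s)\quad\text{for } s\notin B,\qquad m(b_j)\le\lambda(b_j)\le m(b_j)+2\eps^{j-1}.
\]
In particular, $\lambda$ is a full-support distribution.

Let $s'$ be strictly worse than $s$. Then $k(s')>k(s)$ and $\rho(s')\ge\rho(s)$, so $m(s')\le\gamma m(s)$. If $s'=b_j$, then $j>\rho(s)$, and so
\[
\eps^{j-1}\le\gamma^{N+1}\eps^{\rho(s)-1}\le\gamma m(s).
\]
In either case $\lambda(s')\le3\gamma m(s)\le3\gamma\lambda(s)$.
\end{proof}

The threshold on $\eps$ does not depend on $u$. It is extremely small, but it will matter only in the analysis of limits.

\begin{lemma}\label{lem:compute}
Let $X$ be a product of polytopes in $\cP$. For rational $u$, a $u$-greedy basis of $X$ can be computed in polynomial time with an oracle for $\Avoid(\cP)$.
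\end{lemma}
\begin{proof}
First we find a best vertex with $h\ne0$ in a single polytope of $\cP$. For a suitable $\gamma=2^{-\poly}$, the vector $u'=u+(\gamma,\dots,\gamma^d)$ orders the vertices lexicographically by $(\ip{u,s},s_1,\dots,s_d)$. So does each $u'+\gamma^{d+1}e_i$. Binary search and continued fractions give the optimal value for each of these objectives, and the differences of the values reveal the coordinates of the common optimizer. Taking $h\equiv1$ gives ordinary linear optimization.

On a product, let $s$ be an unconstrained optimum. If $h(s)\ne0$, we are done. Otherwise, any vertex with $h\ne0$ has a component that contributes differently to $h$ than the same component of $s$. Resetting its other components to those of $s$ keeps $h\ne0$ and does not lower the utility. So one call per factor suffices.

Finally, $\aff(b_1,\dots,b_j)$ is the common zero set of at most $d$ affine functions. The best of the corresponding answers is a best vertex outside it.
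\end{proof}

A \emph{symbolic proper best response} is a vector $x(\eps)$ of polynomials that, for each $\eta>0$, is an $\eta$-proper best response for all small enough $\eps$. We can now answer the first question of the introduction.

\begin{corollary}
For a closed family $\cP$, symbolic proper best responses can be computed in polynomial time if and only if $\Avoid(\cP)\in\PP$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{th:greedy} and Lemma~\ref{lem:compute}. For necessity, compute a symbolic response to the function $V$ in the proof of Theorem~\ref{th:necessary}. The signs of $f_1(x(\eps))$ and $f_2(x(\eps))$ for small $\eps$ decide the instance, and they can be read from the lowest-order coefficients.
\end{proof}

The following examples use known techniques (see~\cite{KT,EE,Horsch}). We include the short proofs for completeness.

\begin{proposition}\label{prop:easy}
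\Avoid{} is in $\PP$ for
\begin{enumerate}
\item sequence-form polytopes;
\item polytopes $\{x\in[0,1]^E:Ax=b\}$, where $A$ is the incidence matrix of a digraph and $b$ is integral, which include paths in acyclic digraphs and bipartite perfect matchings;
\item base polytopes of matroids with a polynomial-time independence test.
\end{enumerate}
\end{proposition}
\begin{proof}
Call the linear part of $h$ the \emph{label}. Summarize a finite set of vectors by a best element, together with a best element among those with a different label, if there is one. For every number $\beta$, the summary contains a best element with label different from $\beta$, if one exists. The summary of a union or Minkowski sum of two sets is easily computed from their summaries. The pure sequence-form strategies are built from singletons by polynomially many such operations, which proves (1).

For (2) and (3), compute an optimal vertex $s$. We may assume $h(s)=0$.

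In (2), any other vertex differs from $s$ by arc-disjoint cycles of the residual digraph. Each residual cycle leads to a vertex, so it has nonpositive gain. It therefore suffices to find the largest gain of a cycle with nonzero label. This equals the largest gain of a closed walk with nonzero label and length at most the number of nodes, because such a walk splits into cycles and one of them has nonzero label. The sets of walks with given endpoints and length are again built by unions and sums.

In (3), Brualdi's exchange theorem~\cite{Brualdi} writes the difference between any base and $s$ as a sum of single exchanges, each feasible from $s$. Each has nonpositive gain, and if the base has $h\ne0$ then one of them has nonzero label. So it suffices to try all single exchanges.
\end{proof}

\section{Computing proper equilibria of polytope games}

Fix a game with strategy sets in $\cP$, and let $L=\Avoid(\cP)$. Except for potential games, we apply the previous section to the whole product $X=\prod_iX_i$. This is what yields extended properness. Let $\cE$ be the set of extended proper equilibria.

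For a list $\cB=(B_0,\dots,B_d)$ of bases of $X$ and a probability vector $\alpha$, put $x(\alpha,\eps)=\sum_l\alpha_lg_{B_l}(\eps)$. Let $S_\cB(\eps,\sigma)$ be the set of probability vectors $\alpha$ such that
\begin{equation}\label{eq:solution}
\ip{G(x(\alpha,\eps)),\,g_B(\eps)-g_{B_l}(\eps)}\le\sigma\qquad\text{for all } l \text{ and all bases } B.
\end{equation}
For such $\alpha$, we call $x(\alpha,\eps)$ an \emph{$(\eps,\sigma)$-solution}. There are exponentially many constraints in~\eqref{eq:solution}. However, after clearing denominators, each is an integer polynomial in $(\alpha,\eps,\sigma)$ of polynomial degree and bit size.

In an $(\eps,0)$-solution $x$, every $B_l$ is $G(x)$-greedy by Lemma~\ref{lem:optimal}. By Theorem~\ref{th:greedy}, convexity, and Lemma~\ref{lem:marginal}, $x$ is $3N\eps^{1/(N+1)}$-extended proper once $\eps$ is small. Hence
\begin{equation}\label{eq:limit}
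\text{every limit point of $(\eps,0)$-solutions as $\eps\to0$ belongs to $\cE$.}
\end{equation}

\subsection{A continuous greedy response}

We first compute greedy bases for real utility vectors, using only comparisons.

\begin{lemma}[after Frank and Tardos~\cite{FT}]\label{lem:FT}
There is an algorithm with oracle $L$ that outputs a $u$-greedy basis of $X$ for any $u\in\R^d$. It accesses $u$ only through tests ``$\ip{q,u}>0$?'' with $q\in\Z^d\setminus\{0\}$, and its running time is polynomial in the size of $X$.
\end{lemma}
\begin{proof}
Choose $T=2^{\poly}$ so that every difference of two vertices is a positive multiple of an integer vector $z$ with $\|z\|_1\le T$. Let $\nu,Q$ be as in (T2). We maintain a vector $r$, initially $u$, as a known integer linear image of $u$. Signs of integer linear forms in $r$ can therefore be tested.

While $r\ne0$, find $i$ with $|r_i|=\|r\|$, and approximate $r/|r_i|$ to within $\nu/Q$ by binary search. Apply (T2) to the approximation to get $(p,q)$, and replace $r$ by $r'=qr-|r_i|p$. Then $\|r'\|\le2\nu|r_i|$.

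If $r_k/|r_i|\in\{0,\pm1\}$, then $r'_k/|r_i|$ is an integer of absolute value less than $1$, so it is zero. Thus the support shrinks, and there are at most $d$ rounds. Each round adds polynomially many bits to the coefficients.

For integer $z$ with $\|z\|_1\le T$, we have
\[
q\ip{z,r}=|r_i|\ip{z,p}+\ip{z,r'},\qquad|\ip{z,r'}|\le\tfrac23|r_i|.
\]
Let $p^1,\dots,p^k$ be the vectors found. It follows that $\ip{z,u}$ has the sign of the first nonzero $\ip{z,p^j}$, and is zero if there is none. Since $\|p^j\|\le Q$, the integer vector $\bar u=\sum_j(2TQ+1)^{k-j}p^j$ gives the same signs. So $\bar u$ orders the vertices as $u$ does, and we apply Lemma~\ref{lem:compute} to $\bar u$.
\end{proof}

Let $H=2^{\poly}$ bound the entries of all test vectors. A continuous circuit can carry out a test only if it is not close to a tie. The next lemma shows that $d+1$ attempts suffice to avoid all ties at once.

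\begin{lemma}\label{lem:shift}
Let $C=d!\,H^d$, $K=4(d+1)CH$, and $t_l=\tau(K^{ld+1},\dots,K^{ld+d})$ for $l=0,\dots,d$, where $\tau>0$. For every $u\in\R^d$ there is an $l$ such that $|\ip{q,u+t_l}|\ge2\tau$ for all nonzero $q\in\Z^d$ with $\|q\|\le H$.
\end{lemma}
\begin{proof}
Otherwise, pick a violating vector $q_l$ for each $l$. By Cramer's rule there is a nontrivial integer relation $\sum_lc_lq_l=0$ with $|c_l|\le C$. Then
\[
\Big|\sum_lc_l\ip{q_l,t_l}\Big|=\Big|\sum_lc_l\ip{q_l,u+t_l}\Big|<2\tau(d+1)C.
\]
The left side equals $\tau|P(K)|$, where $P$ is a nonzero integer polynomial with no constant term and coefficients of absolute value at most $CH$. Hence $|P(K)|\ge K/2\ge2(d+1)C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:selection}
For $0<\eps\le1/3$ and $0<\tau\le1$ there is a map $\Psi:\R^d\to X^\eps$ with the following properties.
\begin{enumerate}
\item $\Psi(u)$ is a convex combination of points $g_{B_0}(\eps),\dots,g_{B_d}(\eps)$, where each $B_l$ is greedy for a vector within $2^{\poly}\tau$ of $u$.
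\item $\Psi$ is $2^{\poly}/\tau$-Lipschitz. For rational $u,\eps,\tau$, it is computable in polynomial time with oracle $L$.
\item One can construct in polynomial time an arithmetic circuit with $L$-gates and auxiliary coordinates that, on input $(u,\eps,\tau,1/\tau)$, outputs $\Psi(u)$ whenever the auxiliary coordinates are at a fixed point.
\end{enumerate}
\end{lemma}
\begin{proof}
Pad the algorithm of Lemma~\ref{lem:FT} so that it makes a fixed number of tests. For $v\in\R^d$, let $B(v)$ be its output, and let
\[
\omega(v)=\min_q\ \clip\big(|\ip{q,v}|/\tau-1\big),
\]
where $q$ ranges over the tests made on input $v$. Put $B_l=B(u+t_l)$ and $\omega_l=\omega(u+t_l)$. Define $z_{-1}=0$ and
\[
z_l=\omega_l\,g_{B_l}(\eps)+(1-\omega_l)z_{l-1},\qquad\Psi(u)=z_d .
\]
By Lemma~\ref{lem:shift}, some $\omega_l$ equals $1$. This proves (1).

For (2), computability is clear. Consider two inputs $v,v'$. If their runs agree, then $B(v)=B(v')$ and $|\omega(v)-\omega(v')|\le dH\|v-v'\|/\tau$. Otherwise, at the first test $q$ with different outcomes, both $|\ip{q,v}|$ and $|\ip{q,v'}|$ are at most $dH\|v-v'\|$. Then $\omega(v)$ and $\omega(v')$ are both at most $dH\|v-v'\|/\tau$. So $\omega(v)$ and $\omega(v)g_{B(v)}(\eps)$ are $2^{\poly}/\tau$-Lipschitz, and hence so is $\Psi$.

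For (3), write the algorithm as a Boolean circuit with $L$-gates, and run one copy on each $v=u+t_l$. At each test, form $\ip{q,v}$ from the bits of $q$ and feed back $\clip(\ip{q,v}/\tau)$. If $|\ip{q,v}|>\tau$, this is the correct bit.

If $\omega(v)>0$, induction shows that the whole run is simulated correctly, and every $L$-gate receives a Boolean input. If $\omega(v)=0$, the simulation is correct up to the first test with $|\ip{q,v}|\le\tau$. That test makes the computed minimum zero, whatever happens afterwards. So the circuit always computes $\omega_l$, and it computes $B_l$ whenever $\omega_l>0$.

Let the algorithm output its basis over a common denominator, padded to length $d+1$ with copies of $b_1$. Invert the denominator by~\eqref{eq:inv}, and compute $g_{B_l}(\eps)=b_1+\sum_{j\ge2}\eps^{j-1}(b_j-b_1)$. The recursion for $z_l$ ignores the copies with $\omega_l=0$.
\end{proof}

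Let $F=\Psi\circ G$. This is a self-map of a box $[-M,M]^d\supseteq X$ with $M=2^{\poly}$, which we rescale to the unit cube when needed. The map $G$ is $2^{\poly}$-Lipschitz on the box. So Lemmas~\ref{lem:optimal} and~\ref{lem:selection} give
\begin{equation}\label{eq:fixed}
\|F(x)-x\|\le\tau\quad\Longrightarrow\quad F(x)\text{ is an }(\eps,2^{\poly}\tau)\text{-solution}.
\end{equation}

\subsection{From solutions to equilibria}

It remains to choose $\eps$ and $\sigma$. We treat general games first.

\begin{lemma}\label{lem:near}
Given $\delta>0$, one can compute $k=\poly$ such that, with $D=2^k$ and $\eps=2^{-2D}$, every $(\eps,\eps^{D+1})$-solution is within $\delta$ of $\cE$.
\end{lemma}
\begin{proof}
Fix a list $\cB$. Let $A$ be the set of limit points of $S_\cB(\eps',0)$ as $\eps'\to0$. By~\eqref{eq:limit}, $x(\alpha^*,0)\in\cE$ for every $\alpha^*\in A$. The map $x(\cdot,\cdot)$ is $2^{\poly}$-Lipschitz. So it suffices to prove the following statement for a suitable $\delta'=\delta/2^{\poly}$, with $\eps\le\delta'$ and $\sigma=\eps^{D+1}$:
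\[
\phi(\eps,\sigma):\quad\text{every }\alpha\in S_\cB(\eps,\sigma)\text{ is at distance less than }\delta'\text{ from some point of }A.
\]

The probability vectors that are not this close to $A$ form a compact set $Z$. For all small $\eps$, the set $S_\cB(\eps,0)$ misses $Z$, since otherwise $A$ would meet $Z$. For each such $\eps$, compactness shows that $S_\cB(\eps,\sigma)$ misses $Z$ for all small $\sigma$. Thus $\phi$ holds whenever $\eps$ is small enough and $\sigma$ is small enough in terms of $\eps$.

Membership in $A$ is a $\forall\exists$ condition, so $\phi$ has four quantifier blocks and $O(d)$ variables. By (T3), it is equivalent to a Boolean combination of sign conditions on integer polynomials $p(\eps,\sigma)$. For some $D=2^{\poly}$ independent of $\cB$, these have degree at most $D$ and coefficients whose absolute values sum to at most $2^D$. Enlarge $D$ so that $2^{-2D}\le\delta'$.

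In the regime just described, the sign of a nonzero $p$ is that of its term $c\,\eps^a\sigma^b$ with $(b,a)$ lexicographically least. Substituting $\sigma=\eps^{D+1}$ keeps the monomials distinct and makes this the lowest-order term. By (T1), $p$ has the same sign at $\eps=2^{-2D}$, $\sigma=\eps^{D+1}$. So $\phi$ holds there.
\end{proof}

For polymatrix games, polynomially many bits suffice and the limit can be found exactly.

\begin{lemma}\label{lem:exact}
For a polymatrix game, one can compute positive rationals $\eps,\sigma$ of polynomial bit size with the following property. From any rational point within $\eps$ of an $(\eps,\sigma)$-solution, a point of $\cE$ can be computed in polynomial time, without an oracle.
\end{lemma}
\begin{proof}
Fix $\cB$. Since $G$ is affine, the set
\[
P(\eps)=\{(\alpha,s):0\le s\le1,\ \alpha\in S_\cB(\eps,s)\}
\]
is a polytope in $\R^{d+2}$. After clearing denominators, every minor of its augmented constraint matrix is an integer polynomial in $\eps$. There is $D=\poly$, independent of $\cB$, such that these minors have degree at most $D$ and coefficients whose absolute values sum to at most $J=2^D$. Let $\eps\le1/(4J)$ and $\sigma=\eps^{D+1}$. By (T1), no minor changes sign on $(0,\eps]$.

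\emph{The vertices.} By Cramer's rule, the coordinates and slacks of a vertex of $P(\eps)$ are ratios of minors. The same ratios therefore define a point of $P(\eps')$ for all $\eps'\in(0,\eps]$. Each coordinate stays in $[0,1]$, so (T1) has two consequences.
\begin{itemize}
\item Each coordinate has a limit at $0$. The limit is a ratio of integers of absolute value at most $J$, and it is within $4J\eps$ of the value at $\eps$.
\item The coordinate $s$ either vanishes identically, in which case we call the vertex \emph{exact}, or is at least $\eps^D/(2J)$ at $\eps$.
\end{itemize}
Let $A$ be the convex hull of the limits of the $\alpha$-parts of the exact vertices, and let $R=\{x(\alpha,0):\alpha\in A\}$. A fixed convex combination of exact vertices gives an $(\eps',0)$-solution for every $\eps'\le\eps$. So $R\subseteq\cE$ by~\eqref{eq:limit}.

\emph{Distance to $R$.} Let $\alpha\in S_\cB(\eps,\sigma)$, and write $(\alpha,\sigma)$ as a convex combination of vertices of $P(\eps)$. The vertices that are not exact have total weight at most $2J\sigma/\eps^D=2J\eps\le1/2$. Hence $A$ is nonempty and $\alpha$ is within $6J\eps$ of it. The given point $z$ is then within $2^{\poly}\eps$ of $R$.

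\emph{Rounding.} The vertices of $R$ have polynomial bit size, with a bound that does not depend on $\eps$. So $R$ is defined by integer inequalities $\ip{a,x}\le b$ with $\|a\|_1\le T$, for some $T=2^{\poly}$~\cite[Lemma~6.2.4]{GLS}. Take $\nu,Q$ as in (T2), and choose $\eps$ so that the distance from $z$ to $R$ is at most $\nu/Q$. Apply (T2) to $z$. Each defining inequality satisfies
\[
\ip{a,p}-qb\le T\nu+qT\nu/Q\le2/3 .
\]
The left side is an integer, so it is at most $0$. Thus $p/q\in R\subseteq\cE$. Note that the algorithm never needs to know $\cB$ or $R$.
\end{proof}

This rounding argument is standard~\cite{GLS}. Applied with $X$ in place of $R$ and a large $T$, it also moves a sufficiently accurate near equilibrium into $X$.

\subsection{The main theorems}

\begin{theorem}\label{th:main}
Let $\cP$ be any family of polytopes and $L=\Avoid(\cP)$. For games with strategy sets in $\cP$, computing
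\begin{enumerate}
\item a $\delta$-near extended proper equilibrium of a general game is in $\FIXP_a^L$;
\item an exact extended proper equilibrium of a polymatrix game is in $\PPAD^L$;
\item an exact extended proper equilibrium of a zero-sum polymatrix game is in $\FP^L$;
\item a pure proper equilibrium of a potential game is in $\PLS^L$.
\end{enumerate}
Each problem is in the corresponding class without oracle if $L$ is in that class. If $\cP$ is closed, the converse holds as well, already for proper equilibria of two-player games.
\end{theorem}
\begin{proof}
(1) Take $D$ and $\eps$ from Lemma~\ref{lem:near} for accuracy $\delta/2$. Choose $\tau=2^{-2^m}$, with $m=\poly$ large enough that the error in~\eqref{eq:fixed} is at most $\eps^{D+1}$. Repeated squaring produces $\eps$, $\tau$, and $1/\tau$ with polynomially many gates. The map $G$ is computed by evaluating each $U_i$ with $x_i$ equal to zero and to the unit vectors. So Lemma~\ref{lem:selection} gives a circuit whose fixed points project to fixed points of $F$. These are within $\delta/2$ of $\cE$, and it suffices to approximate one of them to within $\delta/2$.

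(2) Take $\eps,\sigma$ from Lemma~\ref{lem:exact}. Choose $\tau=2^{-\poly}\le\eps$ so that the error in~\eqref{eq:fixed} is at most $\sigma$. By Lemma~\ref{lem:selection}, finding $x$ with $\|F(x)-x\|\le\tau$ is an instance of \textsc{Brouwer}$^L$. Lemma~\ref{lem:exact} turns $x$ into a point of $\cE$.

(3) Take the same $\eps$. For $x\in X$, the zero-sum condition gives $\ip{G(x),v-x}=\sum_iU_i(v_i,x_{-i})$, which is affine in $x$. Therefore
\[
Z=\Big\{x\in X^\eps:\ \sum_iU_i(v_i,x_{-i})\le0\ \text{ for all vertices $v$ of $X^\eps$}\Big\}
\]
is a polytope whose defining inequalities each have polynomial size. It is nonempty by Kakutani's theorem.

Lemmas~\ref{lem:optimal} and~\ref{lem:compute} give linear optimization over $X^\eps$. By the equivalence of optimization and separation, we can separate over $X^\eps$, and hence over $Z$. The ellipsoid method then finds a point $x\in Z$ in oracle-polynomial time~\cite[Theorems~6.4.1 and~6.4.9]{GLS}. This point maximizes $\ip{G(x),\cdot}$ over $X^\eps$, so it is an $(\eps,0)$-solution by Carath\'eodory's theorem. Now apply Lemma~\ref{lem:exact}.

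(4) Here we use one basis $B_i$ of $X_i$ for each player, and put $x(\eps)=(g_{B_i}(\eps))_i$. By (T1), we can choose $\eps=2^{-\poly}$ so that no polynomial $\ip{G_i(x(\cdot)),s-s'}$ changes sign on $(0,\eps]$. This choice works for all tuples of bases and all vertices $s,s'$ of $X_i$.

A state of the local search is a tuple $(c_i,B_i)_i$, where $B_i$ is the output of Lemma~\ref{lem:compute} on the rational vector $c_i$. We bound the size of $c_i$ by a polynomial that accommodates every possible $G_i(x(\eps))$. Validity of a state is checked with the oracle, and invalid strings lead to a fixed valid state of higher value. The value of a valid state is $\Phi(x(\eps))$, a rational of polynomial bit size. A step replaces some $c_i$ by $G_i(x(\eps))$ and recomputes $B_i$, provided that this increases the value.

At a local optimum, each $B_i$ is $G_i(x(\eps))$-greedy by Lemma~\ref{lem:optimal}. By the choice of $\eps$, it is $G_i(x(\eps'))$-greedy for all $\eps'\in(0,\eps]$. Theorem~\ref{th:greedy} shows that $x(0)$, the profile of first vertices, is a proper equilibrium.

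Finally, the oracle is removed by Lemma~\ref{lem:oracle}, and the converse is Theorem~\ref{th:necessary}.
\end{proof}

If $L\in\PP$, parts (2) and (4) place proper equilibria of polymatrix potential games in $\PPAD\cap\PLS=\CLS$~\cite{FGHS}. With Proposition~\ref{prop:easy}, this recovers the whole main theorem of~\cite{Zhang}. Since Nash equilibria are $\FIXP_a$-hard with three players~\cite{EY}, part (1) also shows that extended proper equilibria of multi-player normal-form and extensive-form games are $\FIXP_a$-complete.

\begin{theorem}\label{th:explicit}
For explicit polytopes, computing a proper equilibrium is
\begin{enumerate}
\item $\FIXP_a^{\NP}$-complete for three or more players, where a $\delta$-near point is sought;
\item $\PPAD^{\NP}$-complete for two-player games and for polymatrix games;
\item $\FP^{\NP}$-complete for zero-sum two-player games and for zero-sum polymatrix games;
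\item $\FP^{\NP}$-complete for potential games.
\end{enumerate}
Parts 1--3 hold for extended proper equilibria as well.
\end{theorem}
\begin{proof}
Hardness is Theorem~\ref{th:hard}, with dummy players added if necessary. Vertices of an explicit polytope have polynomial size and can be recognized in polynomial time. So $\Avoid\in\NP$, and membership in parts 1--3 follows from Theorem~\ref{th:main}.

For part 4, bases can also be recognized in polynomial time. Binary search and prefix search with an $\NP$ oracle therefore find a tuple of bases that globally maximizes $\Phi(x(\eps))$, with $\eps$ as in the proof of Theorem~\ref{th:main}(4). Each basis in this tuple is greedy by Lemma~\ref{lem:optimal}, and that proof shows that $x(0)$ is a proper equilibrium.
\end{proof}

\section{Conclusions and future research}

We have shown that the extra cost of proper equilibria over Nash equilibria is the cost of optimizing away from a hyperplane. This explains why extensive-form games are tractable, extends that result to other combinatorial strategy sets, and gives completeness results for general polytope games. Cross-player restrictions on trembles add no further cost in zero-sum, polymatrix, or general games.

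Some questions remain. In potential games we compute proper equilibria, but our local search does not give extended proper ones, because the perturbation of a product is no longer a product. Our criterion also turns the classification of particular families into a question of combinatorial optimization, which need not be easy. We do not settle it for matching polytopes of general graphs, where it is related to the shortest non-zero cycle problem~\cite{EE}.

\appendix
\section{Oracle gates in fixed-point problems}\label{app}

We prove Lemma~\ref{lem:oracle}, using the sampling technique of~\cite{DGP} with a median in place of an average.

\begin{lemma}\label{lem:sample}
Let $h=2^{-p}$. Let $W$ be a Boolean circuit, possibly with $L$-gates, that maps points of $h\Z^k\cap[0,1]^k$ to dyadic numbers. One can construct in polynomial time a piecewise linear circuit with $L$-gates whose output at any $x\in[0,1]^k$ lies between the least and the greatest value of $W$ at grid points within $h$ of $x$. The circuit has $L$-gates only if $W$ does. Any further Boolean inputs of $W$ may be kept as inputs.
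\end{lemma}
\begin{proof}
Put $\mu=h/(4k+2)$, and take the samples $x+2j\mu(1,\dots,1)$ for $j=0,\dots,2k$. Extract the binary digits of each coordinate $t$ of each sample by setting, for $i=0,\dots,p$,
\[
\beta_i=\clip\big((t-2^{-i})/\mu\big),\qquad t\gets t-2^{-i}\beta_i.
\]
The digits are exact unless the coordinate is at distance less than $\mu$ from $h\Z$. For each coordinate, this happens in at most one sample. So at least $k+1$ of the $2k+1$ samples are rounded down correctly, to grid points within $h$ of $x$. Evaluate $W$ on all samples and output the median, computed by a sorting network.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
(1) Given an instance $(F,\Lambda,\gamma)$ of \textsc{Brouwer}$^L$, choose $h\le\gamma/(2\Lambda+2)$. Apply Lemma~\ref{lem:sample} to each coordinate of $F$, evaluated to precision $h$. The resulting circuit is everywhere within $(\Lambda+1)h$ of $F$, so its fixed points solve the instance.

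(2) The claim is immediate for $\FP$. For $\PLS$, it follows from the theorem of Ghentiyala and Li~\cite{GL} that $\PLS^{\PLS}=\PLS$.

For the other two classes, we replace each $L$-gate by an ordinary subcircuit with its own auxiliary coordinates $x$. The subcircuit has output in $[0,1]$, and it outputs $L(z)$ whenever its input $z$ is Boolean and $x$ is at a fixed point. Fixed points of the new circuit then project to fixed points of the old one. For $\PPAD$ the subcircuit will be piecewise linear. This suffices by part (1), since exact fixed points of ordinary piecewise linear circuits can be found in $\PPAD$~\cite{EY}.

Suppose $L\in\PPAD$. Then each $z$ yields a Brouwer instance $F_z$, together with a polynomial-time decoder that maps every $\gamma$-approximate fixed point to $L(z)$. By padding, the dimension, $\Lambda$, and $\gamma$ depend only on the length of $z$. Update $x$ by the circuit from part (1), with $z$ as a further Boolean input. At a fixed point, $\|F_z(x)-x\|\le(\Lambda+1)h$. So every grid point within $h$ of $x$ is a $\gamma$-approximate fixed point. Lemma~\ref{lem:sample}, applied to the decoder, gives a circuit that outputs $L(z)$.

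Suppose $L\in\FIXP_a$. Then each $z$ yields an arithmetic circuit $C_z$, together with a decoder that maps every point within $\delta$ of a fixed point to $L(z)$. Again we pad, so that the dimension, the number of gates, and $\delta$ depend only on the length of $z$. A Boolean subcircuit computes the description of $C_z$, and $x$ is updated by a universal circuit for this description. In it, each gate is a sum, over all possible operations and input wires, of a selector bit times the result. Rational constants are formed from their bits using~\eqref{eq:inv}. When the auxiliary coordinates are fixed, $x$ is an exact fixed point of $C_z$. Lemma~\ref{lem:sample}, applied to the decoder with $h\le\delta$, again gives $L(z)$.
\end{proof}

\end{document}
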